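\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\add}{{\rm add}}
\newcommand{\md}{{\rm mod}\,}
\newcommand{\proj}{{\rm proj}\,}
\newcommand{\rad}{{\rm rad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Derived equivalence is not generated by tilts]{Derived equivalence is not generated by Happel--Reiten--Smal{\o} tilts}
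\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16E35; Secondary 18G80, 18E40, 16G10}

\begin{abstract}
Over any algebraically closed field, we construct two derived equivalent finite dimensional algebras of finite global dimension whose categories of finite dimensional modules cannot be joined by a finite chain of Happel--Reiten--Smal{\o} tilts inducing derived equivalences. The torsion pairs and the intermediate abelian categories are arbitrary. The obstruction comes from a restriction theorem: if $A$ is a Gorenstein algebra which is the endomorphism algebra of a generator over a symmetric algebra $\Lambda$, then every abelian category derived equivalent to $\md A$ contains a projective-injective object which is a tilting complex over $\Lambda$.
\end{abstract}

\maketitle

\section*{Introduction}

The first derived equivalences between finite dimensional algebras came from tilting modules (see \cite{H}), and in the best understood case nothing else is needed: by \cite{HRSch}, an algebra which is derived equivalent to a hereditary one can be reached from it by a finite sequence of tilting modules. Rickard's Morita theory \cite{R1} showed that, in general, modules have to be replaced by complexes. Since tilting complexes can be arbitrarily long, one would like to know whether they can be broken into elementary steps.

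A very flexible kind of elementary step was introduced by Happel, Reiten and Smal{\o} in \cite{HRS}. Each torsion pair in an abelian category $\cA$ determines a new abelian category inside $\cD^b(\cA)$, its tilt, and the tilt is often derived equivalent to $\cA$ (see \cite{CHZ} for a necessary and sufficient condition). Tilting modules of projective dimension one and two-term tilting complexes give examples. However, the tilt of a module category need not be a module category, nor even noetherian or artinian, so that a chain of tilts between two algebras may pass through categories of a very different nature. Many derived equivalences are known to be built from such steps. This is so for those induced by tilting modules of any finite projective dimension (see \cite{FMT}). Derived equivalent representation-finite self-injective algebras are joined by two-term tilting complexes (see \cite{AH}), and derived equivalent K3 surfaces have a common tilt (see \cite{Hu}). Thus one is led to ask:

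\smallskip
\emph{Can any two derived equivalent algebras be joined by a finite chain of tilts, each of which induces a derived equivalence? Is this true, at least, for algebras of finite global dimension?}
\smallskip

The closest negative result that we know is due to Dugas \cite{D}, who found algebras whose silting complexes are not all connected by mutation. He observed that mutation preserves invariance under an automorphism fixing the simple modules, whereas a spherical twist may destroy it. That argument does not apply to the question above, because such an automorphism need not preserve a torsion pair. For instance, the automorphisms of the Kronecker algebra permute its tubes, and each set of tubes yields a tilt inducing a derived equivalence. In this note we show that the answer is nevertheless negative.

\vspace*{0.3cm}
{\bf\noindent Theorem 2.7.} {\it Over every algebraically closed field there are finite dimensional algebras $A$ and $A'$, of finite global dimension and with ten simple modules, which are derived equivalent, but such that $\md A$ and $\md A'$ are not joined by any finite chain of abelian categories in which consecutive terms are related by a tilt inducing a derived equivalence.}
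\vspace*{0.3cm}

Here $\md A$ is the category of finite dimensional modules. We make no claim about chains which start from the category of all modules.

The paper has two sections. Section 1 is devoted to the Restriction Theorem~\ref{restriction}. It concerns a Gorenstein algebra $A$ with a suitable symmetric corner $\Lambda=eAe$, and it attaches a tilting complex over $\Lambda$ to every abelian category $\cB$ endowed with an equivalence $\cD^b(\cB)\cong\cD^b(\md A)$. No finiteness condition is imposed on $\cB$. When $\cB$ is itself a module category, restriction theorems of this type were proved by Fang, Hu and Koenig \cite{FHK}. In Section 2 we deduce that an arbitrary chain of tilts of $\md A$ induces a chain of two-term tilting complexes over $\Lambda$. To these Dugas' idea does apply, and it gives a group which is constant along the chain. We then build the two algebras, starting from the spherical module of \cite{D}.

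\section{Restriction Theorem}

Throughout, $k$ is an algebraically closed field and $D=\Hom_k(-,k)$. Algebras and modules are finite dimensional, modules are right modules, and all categories and functors are $k$-linear. We write $\cD^b(A)$ for $\cD^b(\md A)$, and $\cD^{\leq i}$ (resp. $\cD^{\geq i}$) for its subcategory of complexes with cohomology in degrees $\leq i$ (resp. $\geq i$). Given subcategories $\mathcal{X},\mathcal{Y}$ of a triangulated category $\cD$, we let $\mathcal{X}\star\mathcal{Y}$ consist of the middle terms of the triangles $X\to Z\to Y\stackrel{+}\to$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$.

We write $t$-structures \cite{BBD} as pairs $(\cU,\cV)$, normalized so that $\cU[1]\subseteq\cU$, $\Hom(\cU[1],\cV)=0$ and $\cD=\cU[1]\star\cV$. The heart is $\cH=\cU\cap\cV$. We say that a $t$-structure is {\it faithful} when it is the image of the standard one under a triangulated equivalence $\cD^b(\cB)\to\cD$, for some abelian category $\cB$. A faithful $t$-structure is bounded, and the brutal truncations of complexes over $\cB$ give a second decomposition, in the opposite order:
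\begin{equation}\label{brutal}
\cD=\cV\star\cU[1].
\end{equation}
These are the only consequences of faithfulness that we will use.

The following hypotheses are in force until the end of the section.

\begin{setup}\label{setup}
$A$ is a Gorenstein algebra, that is, it has finite injective dimension over itself on both sides. We fix an idempotent $e\in A$, put $\Lambda=eAe$, and assume that
\[
eA\text{ is a faithful $A$-module}\qquad\text{and}\qquad D(Ae)\cong eA\text{ as $\Lambda$-$A$-bimodules.}
\]
We put $\cP=\cK^b(\add\, eA)$. It is a thick subcategory of $\cD^b(A)$, and multiplication by $e$ identifies it with $\cK^b(\proj\Lambda)$. Finally, $(\cU,\cV)$ is a faithful $t$-structure in $\cD^b(A)$, with heart $\cH$.
\end{setup}

The two conditions on $e$ hold when $\Lambda$ is symmetric, $A=\End_\Lambda(M)$ with $M=\Lambda\oplus M'$, and $e$ is the projection onto $\Lambda$. Indeed, $Ae=M$ is then a faithful left $A$-module and $eA=\Hom_\Lambda(M,\Lambda)\cong DM$. Such endomorphism algebras are called gendo-symmetric in \cite{FK}.

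Since $A$ is Gorenstein, $\nu=-\otimes^{\mathbf L}_ADA$ is an autoequivalence of $\cD^b(A)$. It preserves each $\cD^{\leq i}$, and $\Hom(X,\nu P)\cong D\Hom(P,X)$ whenever $P$ is perfect. As $eA\otimes_ADA\cong D(Ae)\cong eA$ as bimodules, we obtain
\begin{equation}\label{duality}
\nu P\cong P\quad\text{and}\quad\Hom(X,P)\cong D\Hom(P,X),\qquad\text{for }P\in\cP,\ X\in\cD^b(A).
\end{equation}
There are finitely many simple modules, so they all lie in $\cU[-c]\cap\cV[c]$ for some $c\geq0$. Then $\cD^{\leq-c}\subseteq\cU$ and $\cD^{\geq c}\subseteq\cV$, whence
\begin{equation}\label{distance}
\cD^{\leq-c}\subseteq\cU\subseteq\cD^{\leq c}.
\end{equation}

The first lemma is a form of the necessary condition on the Serre functor given in \cite{SvR}.

\begin{lemma}\label{nakayama}
We have $\nu\,\cU\subseteq\cU$.
\end{lemma}
\begin{proof}
Let $U\in\cU$, and suppose first that $U$ is perfect. By a shift of \eqref{brutal}, there is a triangle $V\to\nu U\to U'\stackrel{+}\to$ with $V\in\cV[-1]$ and $U'\in\cU$. Since $\Hom(V,\nu U)\cong D\Hom(U,V)=0$, the object $\nu U$ is a direct summand of $U'$, and so belongs to $\cU$.

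In general, a brutal truncation of a projective resolution of $U$ gives a triangle $Q\to U\to Z\stackrel{+}\to$ with $Q$ perfect and $Z\in\cD^{\leq-c-1}$. By \eqref{distance}, both $Z[-1]$ and $\nu Z$ are in $\cU$. Hence $Q\in\cU$, so $\nu Q\in\cU$ by the first case, and therefore $\nu U\in\cU$.
\end{proof}

\begin{lemma}\label{escape}
Let $Z\in\cD^b(A)$ and $N\in\mathbb{Z}$ be such that $H^i(Z)e=0$ for all $i>N$. Then $\nu^mZ\in\cD^{\leq N}$ for all sufficiently large $m$.
\end{lemma}
\begin{proof}
Let $\mathcal{N}$ be the subcategory of complexes whose cohomology is annihilated by $e$. We have $(DA)e\cong D(eA)\cong Ae$ as left $A$-modules, so that $\nu\mathcal{N}\subseteq\mathcal{N}$. Since $eA$ is faithful, $A$ embeds in a finite direct sum of copies of $eA\cong D(Ae)$. For a module $X$ with $Xe=0$, it follows that $X\otimes_ADA\cong D\Hom_A(X,A)=0$. Applying this to the top cohomology of a complex, we get
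\[
\nu(\mathcal{N}\cap\cD^{\leq i})\subseteq\mathcal{N}\cap\cD^{\leq i-1},\qquad\text{for all }i.
\]
The standard truncations exhibit $Z$ as an object of $\cD^{\leq N}\star\mathcal{N}$, and the assertion follows.
\end{proof}

\begin{lemma}\label{factor}
Every morphism $P\to U$ with $P\in\cP$ and $U\in\cU$ factors through an object of $\cP\cap\cU$.
\end{lemma}
\begin{proof}
Take a projective resolution $F\to Ue$ over $\Lambda$ and an integer $N\geq c$. Let $\sigma_{\geq-N}F$ be the subcomplex of terms of degree $\geq-N$, and put $Q=\sigma_{\geq-N}F\otimes_\Lambda eA\in\cP$. Complete the composition $Q\to Ue\otimes_\Lambda eA\to U$ to a triangle
\[
Q\longrightarrow U\longrightarrow Z\stackrel{+}\longrightarrow.
\]
Then $\Hom(eA,Z[i])=H^i(Z)e=0$ for $i\geq-N$. We choose $N$ so large that $P$ has no terms in degrees below $-N$. Then $\Hom(P,Z)=0$, and the given morphism factors through $Q$.

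It remains to see that $Q\in\cU$. By Lemma~\ref{escape} and \eqref{distance}, there is an $m$ such that $\nu^mZ[-1]\in\cD^{\leq-N}\subseteq\cU$. By Lemma~\ref{nakayama}, also $\nu^mU\in\cU$. Hence $\nu^mQ\in\cU$, and $Q\cong\nu^mQ$ by \eqref{duality}.
\end{proof}

The $t$-structure need not restrict to $\cP$. The next result says that the decomposition \eqref{brutal} does.

\begin{proposition}\label{weight}
We have $\cP=(\cP\cap\cV)\star(\cP\cap\cU[1])$.
\end{proposition}
\begin{proof}
Put $\mathcal{Y}=\cP\cap\cU[1]$ and let $P\in\cP$. By \eqref{brutal}, there is a triangle $V\to P\stackrel{f}\to U\stackrel{+}\to$ with $V\in\cV$ and $U\in\cU[1]$. For $Y\in\mathcal{Y}$, \eqref{duality} gives $\Hom(V,Y)\cong D\Hom(Y,V)=0$, so every morphism $P\to Y$ factors through $f$. By a shift of Lemma~\ref{factor}, $f$ factors in turn through a morphism $P\to Y_0$ with $Y_0\in\mathcal{Y}$. The latter is thus a left $\mathcal{Y}$-approximation of $P$.

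The category $\cP$ is Hom-finite and Krull--Schmidt, and $\mathcal{Y}$ is closed under extensions and direct summands. We may therefore assume that the approximation is minimal, and complete it to a triangle
\[
X\longrightarrow P\longrightarrow Y_0\stackrel{+}\longrightarrow
\]
in $\cP$. By the triangulated version of Wakamatsu's lemma (see \cite[Proposition~2.3]{IY}), we have $\Hom(X,\mathcal{Y})=0$. Lemma~\ref{factor} then gives $\Hom(X,\cU[1])=0$, and \eqref{duality} gives $\Hom(\cU[1],X)=0$. This means that $X\in\cV$.
\end{proof}

\begin{theorem}[Restriction Theorem]\label{restriction}
In Setup~\ref{setup}, the following assertions hold.
\begin{enumerate}
\item There is a basic object $T_\cH$ such that $\cP\cap\cH=\add\,T_\cH$. It is projective and injective in $\cH$, and $T_\cH e$ is a tilting complex over $\Lambda$.
\item Let $(\cU',\cV')$ be a second faithful $t$-structure, with heart $\cH'$, such that $\cU[1]\subseteq\cU'\subseteq\cU$. Then $T_{\cH'}\in\add\,T_\cH\star\add\,T_\cH[1]$.
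\end{enumerate}
\end{theorem}
\begin{proof}
Put $\mathcal{T}=\cP\cap\cH$. For $P\in\cP\cap\cU$, Proposition~\ref{weight} gives a triangle
\begin{equation}\label{step}
P_1\longrightarrow T_0\longrightarrow P\stackrel{+}\longrightarrow
\end{equation}
with $P_1\in\cP\cap\cU$ and $T_0\in\cP\cap\cV$. Since $T_0$ is an extension of objects of $\cU$, it belongs to $\mathcal{T}$.

1) Let $T\in\mathcal{T}$ and $H\in\cH$. The spaces $\Hom(T,H[i])$ and $\Hom(H,T[i])$ vanish for $i<0$, because both objects are in the heart. By \eqref{duality}, they also vanish for $i>0$. In particular $T$ is projective and injective in $\cH$, and $\Hom(T,T[i])=0$ for $i\neq0$.

By \eqref{distance}, the object $P=eA[c]$ is in $\cP\cap\cU$. Iterating \eqref{step} and using the octahedral axiom, we get for each $m\geq1$ a triangle
\[
Q_m\longrightarrow P\longrightarrow P_m[m]\stackrel{+}\longrightarrow
\]
with $Q_m\in\mathcal{T}\star\mathcal{T}[1]\star\cdots\star\mathcal{T}[m-1]$ and $P_m\in\cU$. For $m>2c$ the second morphism is zero, again by \eqref{distance}. Thus $P$ is a direct summand of $Q_m$, and there is a basic object $T_\cH\in\mathcal{T}$ which generates $\cP$ as a thick subcategory. So $T_\cH$ is a tilting object of $\cP\cong\cK^b(\proj\Lambda)$. For any $T\in\mathcal{T}$, the object $T_\cH\oplus T$ is tilting as well. All tilting objects of $\cP$ have the same number of non-isomorphic indecomposable summands, namely the rank of $K_0(\cP)$. Hence $T\in\add\,T_\cH$.

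2) Apply \eqref{step} to $P=T_{\cH'}$, which lies in $\cU'\subseteq\cU$. The inclusion $\cU[1]\subseteq\cU'$ gives $\cV'[-1]\subseteq\cV$, so that $P[-1]\in\cV$. Being an extension of $T_0$ and $P[-1]$, the object $P_1$ is in $\cV$, and hence in $\mathcal{T}$. Therefore $P\in\mathcal{T}\star\mathcal{T}[1]$.
\end{proof}

\begin{corollary}
An abelian category whose bounded derived category is equivalent to that of a symmetric algebra is the module category of a symmetric algebra.
\end{corollary}
\begin{proof}
A symmetric algebra $A$ satisfies Setup~\ref{setup} with $e=1$, and the given category is the heart $\cH$ of a faithful $t$-structure in $\cD^b(A)$. By the proof above, $T_\cH$ is a tilting complex over $A$ and $\Hom(T_\cH,\cH[i])=0$ for $i\neq0$. Thus $\cH$ is contained in the heart $\md\End(T_\cH)$ defined by $T_\cH$. Nested hearts of bounded $t$-structures coincide, and $\End(T_\cH)$ is symmetric by \cite{R3}.
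\end{proof}

\section{Applications to algebras of finite global dimension}

We now use Theorem~\ref{restriction} to answer the question of the introduction. Recall from \cite{HRS} that the {\it tilt} of an abelian category $\cA$ at a torsion pair $(\mathcal{T},\mathcal{F})$ consists of the objects $X\in\cD^b(\cA)$ with $H^0(X)\in\mathcal{T}$, $H^{-1}(X)\in\mathcal{F}$ and no other cohomology. It is the heart of a $t$-structure $(\cU',\cV')$ with $\cU[1]\subseteq\cU'\subseteq\cU$, where $(\cU,\cV)$ is the standard one.

\begin{definition}
We say that $\cA$ and $\cB$ are {\it related by a tilt inducing a derived equivalence} when, possibly after interchanging them, there is a triangulated equivalence $\cD^b(\cB)\to\cD^b(\cA)$ which maps $\cB$ onto a tilt of $\cA$. Two abelian categories are {\it HRS-equivalent} when they are joined by a finite chain of such steps.
\end{definition}

For a basic algebra $\Lambda$, let $G(\Lambda)$ be the group of outer automorphisms of $\Lambda$ which fix the isomorphism class of every simple module. We will need the following known results.

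\begin{theorem}\label{known}
Let $\Lambda$ and $K$ be algebras, the second one of finite global dimension.
\begin{enumerate}
\item {\rm\cite[Theorem~5.5]{AIR}} A complex $T$ of projective $\Lambda$-modules which is concentrated in degrees $-1,0$ and satisfies $\Hom(T,T[1])=0$ is determined, among such complexes and up to homotopy equivalence, by its class in $K_0(\proj\Lambda)$.
\item {\rm\cite{ST}} Let $E\in\cD^b(K)$ and $d>0$. Suppose that $\nu E\cong E[d]$, and that $\Hom(E,E[i])$ is $k$ for $i=0,d$ and zero otherwise. Then there is an autoequivalence of $\cD^b(K)$ which sends each $X$ to the cone of the evaluation map $\mathbf{R}\Hom(E,X)\otimes_kE\to X$.
\item {\rm\cite{BL}} If an autoequivalence of $\cD^b(K)$ sends a module $X$ to a module $X'$, then the one-point extensions $K[X]$ and $K[X']$ are derived equivalent.
\end{enumerate}
\end{theorem}

The next lemma turns the invariance argument of \cite{D} into an invariant of algebras.

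\begin{lemma}\label{group}
Let $T$ be a basic tilting complex over a basic algebra $\Lambda$, concentrated in degrees $-1,0$, and put $\Lambda'=\End(T)$. Then $G(\Lambda)\cong G(\Lambda')$.
\end{lemma}
\begin{proof}
A two-sided tilting complex of $\Lambda$-bimodules which is isomorphic to $\Lambda$ as a complex of right modules is the bimodule defined by an automorphism (see \cite{RZ}). Hence $G(\Lambda)$ is the subgroup of the derived Picard group of $\Lambda$ which fixes each indecomposable projective module up to isomorphism. By \cite{R3}, $T$ lifts to a two-sided tilting complex, and this identifies the derived Picard groups of $\Lambda$ and $\Lambda'$. Under this identification, $G(\Lambda')$ is the subgroup which fixes each indecomposable summand of $T$.

An element of $G(\Lambda)$ preserves the class of complexes considered in Theorem~\ref{known}(1) and acts trivially on $K_0(\proj\Lambda)$. So it fixes each summand of $T$, which proves that $G(\Lambda)\subseteq G(\Lambda')$. Since $\Lambda[1]$ corresponds to a tilting complex over $\Lambda'$ concentrated in degrees $-1,0$, the same argument gives the other inclusion.
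\end{proof}

\begin{proposition}\label{invariant}
Let $(A,e)$ and $(A',e')$ be as in Setup~\ref{setup}, with $\Lambda=eAe$ and $\Lambda'=e'A'e'$ basic. If $\md A$ and $\md A'$ are HRS-equivalent, then $G(\Lambda)\cong G(\Lambda')$.
\end{proposition}
\begin{proof}
Composing the equivalences along a chain, we get faithful $t$-structures $(\cU_i,\cV_i)$ in $\cD^b(A)$, for $0\leq i\leq r$, with hearts $\cH_0=\md A$ and $\cH_r\cong\md A'$. After shifting them, we may assume that $\cU_i[1]\subseteq\cU_{i+1}\subseteq\cU_i$ for all $i<r$. Put $\Lambda_i=\End(T_{\cH_i})$. Clearly $T_{\cH_0}=eA$ and $\Lambda_0=\Lambda$. There is an equivalence $\cP\cong\cK^b(\proj\Lambda_i)$ sending $T_{\cH_i}$ to $\Lambda_i$, and by Theorem~\ref{restriction}(2) it sends $T_{\cH_{i+1}}$ to a tilting complex concentrated in degrees $-1,0$. Lemma~\ref{group} gives $G(\Lambda)\cong G(\Lambda_r)$.

Now $T_{\cH_r}$ is a projective-injective $A'$-module. Since $e'A'$ is faithful, every projective $A'$-module embeds in a sum of copies of $e'A'$, and so $T_{\cH_r}\in\add\,e'A'$. Counting indecomposable summands, we see that $\Lambda$ has at most as many simple modules as $\Lambda'$. By symmetry the two numbers agree. Hence $T_{\cH_r}\cong e'A'$ and $\Lambda_r\cong\Lambda'$.
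\end{proof}

In order to apply this, we need algebras of finite global dimension with prescribed symmetric corners, and derived equivalences between them. For an algebra $C$, let $\mathbb{T}(C)=C\ltimes DC$ be its trivial extension, which is symmetric. We view $C$ as a quotient of $\mathbb{T}(C)$ and put
\[
\mathbb{A}(C)=\End_{\mathbb{T}(C)}(\mathbb{T}(C)\oplus C).
\]
This is Auslander's construction for the square-zero ideal $DC$ (compare \cite{KL}). The proof of the second assertion below follows Rickard's argument for trivial extensions \cite{R2}.

\begin{lemma}\label{auslander}
Let $C$ and $C'$ be algebras.
\begin{enumerate}
\item If $C$ has finite global dimension, then so has $\mathbb{A}(C)$. In particular, $\mathbb{A}(C)$ satisfies Setup~\ref{setup} with $\Lambda=\mathbb{T}(C)$.
\item If $C$ and $C'$ are derived equivalent, then so are $\mathbb{A}(C)$ and $\mathbb{A}(C')$.
\end{enumerate}
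\end{lemma}
\begin{proof}
Put $\Lambda=\mathbb{T}(C)$, $M=\Lambda\oplus C$ and $A=\mathbb{A}(C)$, and let $e$ be the projection onto $\Lambda$. As $DC$ is faithful over $C$, we have $\Hom_\Lambda(C,\Lambda)=\{\lambda\in\Lambda\mid\lambda\cdot DC=0\}=DC$. Hence
\begin{equation}\label{matrix}
A=\begin{pmatrix}C\ltimes DC&DC\\ C&C\end{pmatrix}=(C\otimes_k\Gamma)\ltimes(DC\otimes_kN),
\end{equation}
where $\Gamma\subseteq M_2(k)$ is the algebra of lower triangular matrices, and the $\Gamma$-bimodule $N$ is the quotient of $M_2(k)$ by the matrices with zero first row.

1) The functor $F=\Hom_\Lambda(M,-)$ sends $\add\,M$ to projective $A$-modules. On a $C$-module $Y$ it takes the value $Y\oplus Y$, so it is exact on $\md C$. Therefore $F(Y)$ has finite projective dimension for every $C$-module $Y$.

The cokernel of the inclusion $F(DC)\to F(\Lambda)=eA$ is the right module $A/A(1-e)A$, which thus has finite projective dimension. The algebra $A/A(1-e)A$ is isomorphic to $C$, so all its modules have finite projective dimension over $A$. This covers the simple $A$-modules annihilated by $1-e$. Each of the remaining simple $A$-modules is a composition factor of $F(S)$, for a simple $C$-module $S$. The module $F(S)$ has length two, and its other factor is annihilated by $1-e$. So these simple modules have finite projective dimension too.

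2) Let $T$ be a tilting complex over $C$ with $\End(T)=C'$. Serre duality gives $\Hom(T,T\otimes_CDC[i])\cong D\Hom(T,T[-i])$. This is zero for $i\neq0$, and it is the $C'$-bimodule $DC'$ for $i=0$. View $C$ as the subalgebra $C\otimes1$ of $A$. The complex $\widetilde T=T\otimes_CA$ generates $\cK^b(\proj A)$, and by adjunction and \eqref{matrix},
\[
\Hom(\widetilde T,\widetilde T[i])\cong\big(\Hom(T,T[i])\otimes_k\Gamma\big)\oplus\big(\Hom(T,T\otimes_CDC[i])\otimes_kN\big).
\]
So $\widetilde T$ is a tilting complex. For $i=0$ the first summand is the subalgebra $C'\otimes_k\Gamma$ and the second one is an ideal of square zero. The remaining products are
\[
(f\otimes\gamma)(h\otimes n)=(f\otimes_C1_{DC})h\otimes\gamma n,\qquad(h\otimes n)(f\otimes\gamma)=hf\otimes n\gamma.
\]
Hence $\End(\widetilde T)\cong(C'\otimes_k\Gamma)\ltimes(DC'\otimes_kN)=\mathbb{A}(C')$.
\end{proof}

We come to the examples. Paths are composed from left to right. Let $K$ be given by the quiver
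\[
1\ \overset{x_1}{\underset{y_1}{\rightrightarrows}}\ 2\ \overset{x_2}{\underset{y_2}{\rightrightarrows}}\ 3\ \overset{x_3}{\underset{y_3}{\rightrightarrows}}\ 4
\]
and the relations $x_iy_{i+1}=0=y_ix_{i+1}$, for $i=1,2$. Up to the names of the arrows, this is one of the algebras of \cite{D}. We enlarge $K$ by a vertex $0$ and an arrow $a$ in two ways:
\begin{itemize}
\item $C$ has $a\colon0\to1$ and the new relations $ax_1=0=ay_1$;
\item $C'$ has $a\colon0\to2$ and the new relation $ay_2=0$.
\end{itemize}
Their quivers have no oriented cycles, so $K$, $C$ and $C'$ have finite global dimension.

\begin{lemma}\label{example}
The algebras $C$ and $C'$ are derived equivalent, but the groups $G(\mathbb{T}(C))$ and $G(\mathbb{T}(C'))$ are not isomorphic.
\end{lemma}
\begin{proof}
Write $P_i$, $I_i$ and $S_i$ for the indecomposable projective, indecomposable injective and simple $K$-modules. Let $E$ be the module with $k$ at each vertex, on which the $x_i$ act as the identity and the $y_i$ act as zero. It has the resolutions
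\[
0\to P_4\to P_3\to P_2\to P_1\to E\to0,\qquad0\to E\to I_4\to I_3\to I_2\to I_1\to0,
\]
and in both of them the maps between projectives, resp. injectives, are induced by $y_3$, $x_2$ and $y_1$, in this order. Hence $\nu E\cong E[3]$. Moreover, $\mathbf{R}\Hom(E,E)$ is the complex $k\stackrel{0}\to k\stackrel{1}\to k\stackrel{0}\to k$, and $\mathbf{R}\Hom(E,S_1)=k$. By Theorem~\ref{known}(2), some autoequivalence of $\cD^b(K)$ sends $S_1$ to the cone of $E\to S_1$, which is $(\rad\,E)[1]$. Its shift sends $S_1$ to $\rad\,E\cong P_2/y_2K$. Since $C=K[S_1]$ and $C'=K[\rad\,E]$, Theorem~\ref{known}(3) gives the first assertion.

Fix an odd prime $\ell$ different from the characteristic of $k$. We will show that the commutator subgroup of $G(\mathbb{T}(C))$ has an element of order $\ell$, and that the one of $G(\mathbb{T}(C'))$ has none. In either algebra, we denote by $\mathfrak r$ the radical and by $e_i$ the idempotent of the vertex $i$.

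Let $t\in k$ be a primitive $\ell$-th root of unity. Let $\sigma$ be the automorphism of $C$ which interchanges $x_i$ and $y_i$ for all $i$ and fixes $a$. Let $\rho$ be the one which multiplies $x_1$ by $t$ and fixes the other arrows. Automorphisms of $C$ extend functorially to $\mathbb{T}(C)$, so $\sigma$ and $\rho$ define elements of $G(\mathbb{T}(C))$. The automorphism $\sigma\rho\sigma^{-1}\rho^{-1}$ has order $\ell$, and it has the distinct eigenvalues $t$ and $t^{-1}$ on $e_1(\mathfrak r/\mathfrak r^2)e_2$. An inner automorphism fixing all the $e_i$ acts on this space by a scalar. So the commutator has order $\ell$ in $G(\mathbb{T}(C))$.

The maximal nonzero paths of $C'$ are $x_1x_2x_3$, $y_1y_2y_3$ and $ax_2x_3$, all of length three. Write $p^*$ for the elements of the basis of $DC'$ dual to the nonzero paths. We grade $\mathbb{T}(C')$ by giving degree $j$ to a path $p$ of length $j$ and degree $4-j$ to $p^*$. Then $\mathbb{T}(C')$ is generated in degrees zero and one. Its arrows are those of $C'$, together with
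\[
x_4=(x_1x_2x_3)^*,\ y_4=(y_1y_2y_3)^*\colon4\to1\qquad\text{and}\qquad(ax_2x_3)^*\colon4\to0.
\]
Reading the indices $1,\dots,4$ cyclically, let $W_i=e_i(\mathfrak r/\mathfrak r^2)e_{i+1}=kx_i\oplus ky_i$. For all four values of $i$, we have $x_iy_{i+1}=0=y_ix_{i+1}$, while $x_ix_{i+1}$ and $y_iy_{i+1}$ are linearly independent in $\mathfrak r^2/\mathfrak r^3$. For $i=3,4$ this holds because $x_3x_4=(x_1x_2)^*$ and $x_4x_1=(x_2x_3)^*$, and similarly for $y$.

Let $H$ be the algebraic group of automorphisms of $\mathbb{T}(C')$ fixing all the $e_i$, and let $\varphi\in H$. The set of $w\in W_i$ with $\dim wW_{i+1}\leq1$ is $kx_i\cup ky_i$, so $\varphi$ permutes these two lines. In $W_2$ it preserves both, since $ky_2=\{w\in W_2\mid aw=0\}$. The two lines of $W_{i+1}$ are the right annihilators of the two lines of $W_i$, so $\varphi$ preserves both lines in every $W_i$. The other nonzero spaces $e_i(\mathfrak r/\mathfrak r^2)e_j$ are one-dimensional. Thus $H$ acts diagonally on $\mathfrak r/\mathfrak r^2$. Its commutator subgroup acts trivially there, hence on each $\mathfrak r^j/\mathfrak r^{j+1}$, and so consists of unipotent elements.

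By the conjugacy of complete sets of primitive orthogonal idempotents, $G(\mathbb{T}(C'))$ is a quotient of the algebraic group $H$. So its commutator subgroup also consists of unipotent elements, and none of them has order $\ell$.
\end{proof}

\begin{theorem}\label{main}
The algebras $A=\mathbb{A}(C)$ and $A'=\mathbb{A}(C')$ have finite global dimension and ten simple modules, and they are derived equivalent. The categories $\md A$ and $\md A'$ are not HRS-equivalent.
\end{theorem}
\begin{proof}
By \eqref{matrix}, each of them has twice as many simple modules as $C$. They have finite global dimension and are derived equivalent by Lemmas~\ref{auslander} and \ref{example}. If their module categories were HRS-equivalent, Proposition~\ref{invariant} would give $G(\mathbb{T}(C))\cong G(\mathbb{T}(C'))$, contradicting Lemma~\ref{example}.
\end{proof}

\begin{remark}
The chains excluded by Theorem~\ref{main} are far from being confined to module categories. The $A$-modules annihilated by $e$ form a Serre subcategory equivalent to $\md C$, so every torsion-free class $\mathcal{F}$ of $\md C$ is one of $\md A$. Since $DA$ is generated by $eA$, we have $\Hom_A(DA,\mathcal{F})=0$. The corresponding torsion class is therefore cogenerating, and the tilt induces a derived equivalence by \cite{HRS}. As the Kronecker algebra is a quotient of $C$, there are uncountably many such tilts. By Theorem~\ref{known}(1), only countably many of them come from tilting complexes.
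\end{remark}

\end{document}
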